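# Induced Gravity and Grand Unification with a Small Cosmological Constant

Claude

*Autonomous unpublished manuscript*

**Abstract.** Einhorn and Jones found an asymptotically free $SO(10)$ model of renormalizable gravity in which dimensional transmutation induces the Planck mass. We show that its vacuum curvature always obeys $R>4.8\,M_X^2$, where $M_X$ is the mass of the superheavy vectors. One Yukawa coupling removes this obstruction. We prove that the one-loop flow then connects the same ultraviolet fixed point to locally stable minima with arbitrarily small $R/M_X^2$, and to flat space. The ratio $M_X/M_P$ can be chosen independently. The same proof applies to an $SU(5)$ model, with one Yukawa coupling on a fixed flow, that breaks directly to $SU(3)\otimes SU(2)\otimes U(1)$ with three chiral families. No numerical integration is used. Local stability refers, as in the earlier work, to constant modes of the Euclidean action.

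## 1. Introduction

A grand unified theory (GUT) coupled to gravity has three scales: the reduced Planck mass $M_P$, the vector mass $M_X$, and the vacuum curvature $R=4\Lambda$. Ordinary particle physics requires $R\ll M_X^2$. Gravity with an action quadratic in the curvature is renormalizable [1] and can be asymptotically free (AF) [2]. If the action contains no masses, all three scales must arise by dimensional transmutation (DT) [3], and it is a dynamical question whether they can be separated.

Einhorn and Jones developed DT in this setting [4]. In Ref. [5] they coupled gravity to $SO(10)$ with an adjoint scalar and no Yukawa couplings. They showed numerically that some locally stable DT minima, which break the group to $SU(5)\otimes U(1)$, run to an ultraviolet fixed point (UVFP) of the coupling ratios. They later studied the Einstein frame [6], and an $SO(12)$ model with a second scalar multiplet that breaks to $SU(6)\otimes U(1)$ [7].

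Salvio and Strumia [8] observed that a flat vacuum results if a quartic coupling and its beta-function vanish at the same scale (see also [9]). This was realized in Ref. [10] with matter that is not AF. Earlier AF GUTs with quadratic gravity [11] did not address DT. More recent work treats the de Sitter saddle with free matter [12] and the running of Weyl-gauged gravity [13]. We know of no model of the type of Ref. [5] that combines AF with $R\ll M_X^2$, or that leaves precisely the standard model (SM) group unbroken.

We therefore add two goals to the three of Ref. [5]. We ask that

1. all couplings be AF, at values for which the Euclidean path integral (EPI) converges;
2. DT occur at a locally stable minimum;
3. the couplings at that minimum run to the UVFP;
4. $R/M_X^2$ can be made as small as desired, including zero;
5. the unbroken group be that of the SM, with three chiral families.

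We show that goal (4) is impossible in the model of Ref. [5]. With one Yukawa coupling added, that model meets goals (1)–(4). An $SU(5)$ model meets all five. The precise statement is in Sec. 8. We use the same one-loop beta-functions and the same stability criterion as Ref. [5].

## 2. Classically Scale Invariant Gravity with Yukawa Couplings

Let $\Phi=\sqrt2\,T^a\phi^a$ be a real adjoint scalar with $N_0$ components. We take $\mathrm{Tr}\,T^aT^b=\delta^{ab}/2$ and write $T_n=\mathrm{Tr}\,\Phi^n$. Apart from the matter kinetic terms, the Euclidean Lagrangian is

$$
\frac{C^2}{2a}+\frac{R^2}{3b}+cG-\frac{\xi}{2}T_2R+V+\mathcal L_Y,\qquad
V=\frac h{24}T_2^2+\frac kn\,\widetilde T_4,\qquad \widetilde T_4=T_4-\tau T_2^2 .
\tag{2.1}
$$

Here $C$ is the Weyl tensor and $G$ is the Gauss–Bonnet density. For $SO(10)$ we take $(n,\tau)=(96,1/10)$, so that $h,k$ are the couplings $h_3,h_2$ of Ref. [5]. For $SU(5)$ we take $(n,\tau)=(16,7/30)$.

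The Yukawa interactions are

$$
\mathcal L_Y=y_\psi\,\bar\psi\,(\phi^at^a)\,\psi+\left(y_\chi\,\chi\,\phi^a\lambda^a+\text{h.c.}\right).
\tag{2.2}
$$

The field $\psi$ is a Dirac adjoint, and $t^a$ are the adjoint generators. The second term, with a Weyl singlet $\chi$ and a Weyl adjoint $\lambda$, is present only for $SU(5)$. Fermion flavor symmetries, including the $SU(2)$ that rotates the two Weyl components of $\psi$, prevent other Yukawa couplings from being generated.

The two terms play different roles. The coupling $y_\psi$ will cancel the gauge contribution to $\beta_h$ at the DT scale and then become irrelevant in the ultraviolet. The coupling $y_\chi$ is needed because, without Yukawa couplings, $SU(5)$ is too small for its quartic couplings to be AF [5,14]. We cure this by the familiar device of placing a Yukawa coupling on a fixed flow [15].

## 3. Beta-functions and Asymptotic Freedom

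Put $\alpha=g^2$ and $\xi'=\xi+1/6$, and define

$$
z=\frac h\alpha,\quad w=\frac k\alpha,\quad \kappa=\frac{y_\psi^2}\alpha,\quad \eta=\frac{y_\chi^2}\alpha,\quad
\bar a=\frac a\alpha,\quad \bar b=\frac b\alpha,\quad x=\frac ba,\quad \sigma=\bar b\,\xi'^2 .
$$

A dot denotes $d/du$, where $du=\alpha\,dt/16\pi^2$ and $t=\ln\mu$. Since $\dot\alpha=-b_g\alpha$ with $b_g>0$, the theory is AF if $\xi'$ and the ratios converge as $u\to\infty$.

The general one-loop equations of Ref. [8], with $a=f_2^2$ and $b=-2f_0^2$, give (Appendix A)

$$
\begin{aligned}
\dot{\bar a}&=\bar a\,(b_g-b_2\bar a),\\
\dot{\bar b}&=\bar b\left[b_g+5\bar a-\tfrac{10\bar a}{3x}-\tfrac5{12}\bar b-\tfrac32N_0\sigma\right],\\
\dot\xi'&=\xi'\,\Theta+\xi\left[\tfrac{10\bar a}{3x}-\tfrac32\bar b\,\xi'(2\xi'+1)\right],\\
\dot z&=Q_z+S_z+J-(\Omega+18\sigma)z,\\
\dot w&=Q_w+S_w-(\Omega+18\sigma)w,\\
\dot\kappa&=-\kappa\left(\Omega+4\eta+\tfrac54\bar a\right),\\
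\dot\eta&=\eta\left(33\eta+20\kappa-\tfrac{89}3+\tfrac{15}4\bar a\right).
\end{aligned}
\tag{3.1}
$$

For $SO(10)$, $\eta\equiv0$. The abbreviations are

$$
\begin{aligned}
Q_z&=\tfrac{N_0+8}3z^2+q_1zw+q_2w^2, & Q_w&=4zw+q_3w^2,\\
S_z&=s_z\left(1-\tfrac43\kappa^2\right)-48\eta^2, & S_w&=s_w\left(1-\tfrac43\kappa^2\right),\\
\gamma&=C_G(2\kappa-3)+2\eta, & \Omega&=-4\gamma-b_g-5\bar a,\\
\Theta&=\tfrac{N_0+2}3z+\tfrac12q_1w+2\gamma, & J&=15\bar a^2\xi^2+27\bar b^2\xi^2\xi'^2 .
\end{aligned}
\tag{3.2}
$$

The Gauss–Bonnet coupling obeys $16\pi^2dc/dt=-b_1$. With $N_0$ vectors and $N_F$ Weyl fermions,

$$
b_1=\frac{196}{45}+\frac{126N_0+11N_F}{720},\qquad b_2=\frac{133}{10}+\frac{13N_0+3N_F}{60}.
$$

## 4. An SO(10) Model and an SU(5) Model

For $SO(10)$ we take the Weyl fermions $3\times\mathbf{16}+19\times\mathbf{10}+2\times\mathbf{45}$. This is one of the 66 fermion contents admitted in Ref. [5]. The two adjoints form $\psi$.

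For $SU(5)$ we take three families $\bar{\mathbf5}+\mathbf{10}$, five Dirac $\mathbf5$'s, and $\psi,\lambda,\chi$. Both models are anomaly free. Their constants are:

| | $N_0$ | $N_F$ | $C_G$ | $b_g$ | $b_2$ | $q_1$ | $q_2$ | $q_3$ | $s_z$ | $s_w$ |
|---|---|---|---|---|---|---|---|---|---|---|
| $SO(10)$ | 45 | 328 | 4 | 2/3 | 789/20 | 4/5 | 1/50 | 83/120 | 144/5 | 72 |
| $SU(5)$ | 24 | 168 | 5 | 1/3 | 269/10 | 10/3 | 7/6 | 9/5 | 75 | 60 |

The ratio $\bar a$ runs monotonically to $\bar a_*=b_g/b_2$. This is less than $1/59$ for $SO(10)$ and less than $1/80$ for $SU(5)$. From now on we take $\bar a\le\bar a_*$ and $0\le\kappa\le9/10$.

### 4.1 The Yukawa couplings

The equations for $(\bar a,\kappa,\eta)$ close on themselves. For $SU(5)$, consider the strip

$$
\tfrac89-\tfrac23\kappa\le\eta\le\tfrac9{10}.
\tag{4.1}
$$

Inside it, $\dot\kappa\le-\kappa(56-40\kappa)$. On the upper edge, $\dot\eta>0$. On the lower edge, $\dot\eta/\eta=-\frac13-2\kappa+\frac{15}4\bar a<0$, so $\eta+\frac23\kappa$ decreases. The flow therefore crosses both edges outward.

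Fix the initial $(\kappa,\bar a)$. The initial values of $\eta$ that leave through the two edges form disjoint, nonempty, relatively open subsets of an interval. Hence some value never leaves.

This value is unique. Since $\partial\dot\kappa/\partial\eta\ge0$ and $\partial\dot\eta/\partial\kappa\ge0$, two solutions with $\eta_1>\eta_2$ stay ordered. Then

$$
\frac d{du}\ln\frac{\eta_1}{\eta_2}\ge33(\eta_1-\eta_2)\ge8\ln\frac{\eta_1}{\eta_2},
$$

which cannot persist in the strip. The resulting function $\eta(\kappa,\bar a)$ is bounded and has a closed graph, so it is continuous. We always choose this value of $\eta$.

In both models we now have

$$
\Omega\ge\Omega_0-8C_G\kappa>16,\qquad \dot\kappa\le-\Omega\kappa,
\tag{4.2}
$$

with $\Omega_0=47.2$ for $SO(10)$ and $52.4$ for $SU(5)$. Thus $\kappa\to0$ exponentially. For $SU(5)$, $\eta\to\eta_*=(\frac{89}3-\frac{15}4\bar a_*)/33$, because any fixed deviation at late times would grow and carry $\eta$ out of the strip.

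We shall also need the following property:

$$
S_z\le1\quad\Longrightarrow\quad\dot S_z\ge1000 .
\tag{4.3}
$$

For $SO(10)$, $S_z\le1$ implies $\kappa^2>0.72$. Then $\dot S_z\ge76.8\,\kappa^2(47.2-32\kappa)>1017$.

For $SU(5)$, $S_z\le1$ implies $\kappa>0.59$, so $\kappa(56-40\kappa)\ge18$. Also $\dot\eta\le\eta(20\kappa+0.1)$. Therefore

$$
\dot S_z=-200\kappa\dot\kappa-96\eta\dot\eta\ge3600\kappa-77.8\,(20\kappa+0.1)>1190 .
$$

### 4.2 A region of coupling space

Let $Z=6/5$ for $SO(10)$ and $Z=9/5$ for $SU(5)$. Define the region $\mathcal R$ by the Yukawa conditions above, together with

$$
0\le z\le Z(1-\kappa),\qquad0\le w\le2(1-\kappa),
\tag{4.4}
$$

$$
0<\bar a\le\bar a_*,\qquad0<\bar b\le2,\qquad x\ge2,\qquad\xi'\ge-\tfrac1{500},\qquad\sigma\le10^{-3}.
\tag{4.5}
$$

Substituting (4.4) into $\Theta$ gives $\Theta\le-4.4-3.6\kappa$ for $SO(10)$ and $\Theta\le-7.4+1.1\kappa$ for $SU(5)$. Throughout $\mathcal R$,

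$$
-30\le\Theta\le-4,\qquad\Omega+18\sigma\le60,\qquad0\le J\le0.002 .
\tag{4.6}
$$

In the part of $\mathcal R$ where $\xi'\ge1/12$, we also have

$$
J<0.0006,\qquad|\dot J|<1,\qquad|\dot\xi'|\le31\xi' .
\tag{4.7}
$$

The bounds on $J$ and $\dot\xi'$ are derived in Appendix B.

## 5. Constraints and Spontaneous Symmetry Breaking

The conditions given in Ref. [5] for convergence of the EPI are that, at sufficiently high scales,

$$
\bar a>0,\qquad\bar b>0,\qquad w>0,\qquad z\ge\tfrac92\bar b\,\xi^2 .
\tag{5.1}
$$

They apply to both models because $\widetilde T_4\ge0$. Equality holds only in the direction that preserves $SU(5)\otimes U(1)$ in the first model. In the second it holds only for $\Phi\propto\mathrm{diag}(2,2,2,-3,-3)$, which preserves the SM group [16].

For constant fields on the four-sphere, the action divided by the constant $\int\sqrt g\,R^2$ is

$$
S=\frac1{3b}+\frac c6+V(\varphi)-\frac\xi2T_2(\varphi),\qquad\varphi=\Phi/\sqrt R .
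\tag{5.2}
$$

For $h,k,\xi>0$, the minimum over $\varphi$ has $\widetilde T_4=0$ and $T_2(\Phi)=6\xi R/h$. Its value is

$$
W=\frac1{3b}+\frac c6-\frac{3\xi^2}{2h}.
\tag{5.3}
$$

Apart from the gauge directions, the transverse modes have positive squared masses. These are $kT_2/120$ for $SO(10)$, and $kT_2/24$ and $kT_2/6$ for the octet and triplet of $SU(5)$.

The induced Planck mass is $M_P^2=\xi T_2$. The vector mass is $M_X^2=\alpha T_2/5$ for $SO(10)$ and $5\alpha T_2/12$ for $SU(5)$. In terms of

$$
\epsilon\equiv z/\xi,
$$

the two hierarchies are

$$
\left(\frac R{M_X^2},\ \frac{M_X^2}{M_P^2}\right)=
\left(\frac{5\epsilon}6,\ \frac\alpha{5\xi}\right)\ \text{for }SO(10),\qquad
\left(\frac{2\epsilon}5,\ \frac{5\alpha}{12\xi}\right)\ \text{for }SU(5).
\tag{5.4}
$$

Reducing $\alpha$ lowers $R/M_P^2$, but it has no effect on $R/M_X^2$.

## 6. Dimensional Transmutation

The leading-logarithm effective action is (5.2) with running couplings, $S(t,\varphi)$. Anomalous dimensions only reparametrize $\varphi$. Reference [5] sets $\mu=\sqrt R$. Setting $\mu=M_X$, as is appropriate when $R\ll M_X^2$, merely changes coordinates on the $(|\Phi|,R)$ plane.

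Let $r=|\varphi|$. At the minimum over $r$,

$$
\frac{dW}{dt}=S_t,\qquad\frac{d^2W}{dt^2}=S_{tt}-\frac{S_{tr}^2}{S_{rr}} .
$$

These are the quantities $B_1^{(os)}$ and $2\varpi_2$ of Ref. [5]. A locally stable DT vacuum is thus a nondegenerate minimum of $W(t)$.

Define $P=\frac23\epsilon^2\cdot16\pi^2\,dW/dt$. Differentiating (5.3) gives

$$
P=\dot z-b_gz-2\epsilon\,\dot\xi'+\frac{2\epsilon^2}3\left(\frac{10}{9x^2}-\frac5{3x}+\frac5{36}+\frac{N_0\xi'^2}2-\frac{b_1}6\right).
\tag{6.1}
$$

We insert (3.1), use $\epsilon\xi'=z+\epsilon/6$, and set $E\equiv S_z+q_2w^2+J$. The result is

$$
\begin{aligned}
P={}&E+\tfrac43z^2+z\left(5\bar a-\tfrac{20\bar a}{3x}+3\bar b\xi'-12\sigma\right)-\epsilon\left(\tfrac16q_1w+\tfrac23\gamma+\tfrac29z\right)\\
&+\epsilon^2\left(\tfrac{N_0}{108}+\tfrac5{54}-\tfrac{b_1}9+\tfrac{20}{27x^2}-\tfrac{10}{9x}\right).
\end{aligned}
\tag{6.2}
$$

### 6.1 Without Yukawa couplings

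Completing three squares in (6.2) gives

$$
\begin{aligned}
P={}&S_z-\tfrac23\gamma\epsilon-K\epsilon^2+q_2\left(w-\frac{q_1\epsilon}{12q_2}\right)^2\\
&+15\left(\bar a\xi+\frac\epsilon6-\frac{2\epsilon}{9x}\right)^2+27\left(\bar b\xi\xi'-\frac{2z}9+\frac\epsilon{54}\right)^2,
\end{aligned}
\tag{6.3}
$$

where

$$
K=\frac{b_1}9+\frac{36-N_0}{108}+\frac{q_1^2}{144q_2}.
$$

As a check, the DT point quoted in Ref. [5] has $N_F=330$ and
$(\bar a,x,\xi',w,z)=(0.025,\,120,\,0.352307,\,1.66754,\,1.48330)$. There $K\epsilon^2$ and the sum of the other terms both equal $131.39$.

If the Yukawa couplings vanish, $P=0$ requires

$$
K\epsilon^2\ge s_z+2C_G\,\epsilon ,
\tag{6.4}
$$

whatever the values of the remaining couplings. All 66 fermion contents of Ref. [5] have $N_F\le410$, so $K=b_1/9+5/36<2.2$. Then (6.4) gives $\epsilon>5.8$, and

$$
R>4.8\,M_X^2 .
\tag{6.5}
$$

In that model the de Sitter radius is less than two Compton wavelengths of the heavy vectors.

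The derivation of (6.4) holds for any $SO(2m)$, with the corresponding constants. An additional scalar multiplet without a vacuum value does not evade it. Such a multiplet changes $b_1$ and adds to $P$ a positive multiple of $\mathrm{tr}(M^2-\xi'_sR)^2$, where $M^2$ and $\xi'_s$ are its mass matrix and nonminimal coupling. Models of the type studied in Ref. [7] therefore obey a similar bound whenever Yukawa couplings are neglected.

### 6.2 With Yukawa couplings

Fix $\xi>0$, and choose the other couplings at $u=0$ to satisfy

$$
z=\epsilon\xi,\qquad\tfrac1{10}\le w\le\tfrac15,\qquad0<3\bar a\le\bar b\le10^{-3}/\xi'^2 .
\tag{6.6}
$$

Since $\xi'>1/6$, we have $\bar a<0.012<\bar a_*$. For small $\epsilon$, these points lie in $\mathcal R$ for all $\kappa\le9/10$. Below, the constants implied by $O(\epsilon)$ depend only on $\xi$.

By (6.2), $P=E+O(\epsilon)$. At $\kappa=1/2$ we have $E>11$, and at $\kappa=9/10$ we have $E<-2$. Since $\eta(\kappa,\bar a)$ is continuous, for all sufficiently small $\epsilon\ge0$ there is a $\kappa$ between these values at which $P=0$.

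At this DT point $E=O(\epsilon)$. Because $q_2w^2+J<0.048$, it follows for small $\epsilon$ that

$$
-\tfrac1{20}\le S_z\le1 .
\tag{6.7}
$$

## 7. Local Stability of the DT-surface

At a zero of $P$, the sign of $d^2W/dt^2$ is the sign of $\dot P$.

In the part of $\mathcal R$ where $w\le1/4$, Eq. (3.1) gives $|\dot w|\le90$, and hence $|2q_2w\dot w|<53$. Combining this with (4.3) and (4.7), we find

$$
\dot E\ge900\qquad\text{whenever}\quad S_z\le1,\quad w\le\tfrac14,\quad\xi'\ge\tfrac1{12}.
\tag{7.1}
$$

The equation for $z$ can be written

$$
\dot z=E+Lz,\qquad L=\tfrac{N_0+8}3z+q_1w-\Omega-18\sigma,
\tag{7.2}
$$

with $|L|\le60$ in $\mathcal R$. At the DT point, therefore, $\dot z=O(\epsilon)$.

Equation (6.2) has the form $P=E+z\Pi$, where $\Pi$ is a polynomial in $z,w,\kappa,\eta,\bar a,\bar b,1/x,\xi$ and $1/\xi$. At fixed $\xi$, both $\Pi$ and $\dot\Pi$ are bounded on the set (6.6). Hence

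$$
\dot P=\dot E+\dot z\,\Pi+z\,\dot\Pi\ge900-O(\epsilon)>0 .
\tag{7.3}
$$

All the DT points of Sec. 6.2 with small $\epsilon>0$ thus have $\varpi_2>0$. The transverse modes are stable because $w>0$. The unbroken symmetry prevents them from mixing with $r$ or $t$.

At $\epsilon=0$, the same formulas give

$$
h=0,\qquad\beta_h=0,\qquad d\beta_h/dt>0 .
\tag{7.4}
$$

These are the conditions of Ref. [8] for a flat vacuum at a minimum of the Einstein-frame potential, which is proportional to $h/\xi^2$.

## 8. The Catchment Basin of the UVFP

We now show that a trajectory starting at one of these DT points never leaves $\mathcal R$. The Yukawa conditions hold at all scales by Sec. 4.1. Appendix B shows that (4.5) persists as long as $\Theta\le-4$, and hence as long as (4.4) holds. It remains to exclude the four boundaries in (4.4).

**The upper boundaries.** On $z=Z(1-\kappa)$, Eq. (4.2) gives

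$$
\dot z+Z\dot\kappa\le Q_z(Z,2)(1-\kappa)^2+S_z+J-Z\Omega .
\tag{8.1}
$$

Similarly, on $w=2(1-\kappa)$,

$$
\dot w+2\dot\kappa\le Q_w(Z,2)(1-\kappa)^2+S_w-2\Omega .
\tag{8.2}
$$

We insert $\Omega\ge\Omega_0-8C_G\kappa$, $J\le0.002$ and, for $SU(5)$, the lower bound (4.1) on $\eta$. The right-hand sides are then at most:

| | Eq. (8.1) | Eq. (8.2) |
|---|---|---|
| $SO(10)$ | $-0.39-16.4\kappa-10.9\kappa^2$ | $-10+39.3\kappa-83.6\kappa^2$ |
| $SU(5)$ | $-6+26.5\kappa-70\kappa^2$ | $-23.2+36.8\kappa-58.4\kappa^2$ |

The first $SO(10)$ entry is negative term by term. The other three have negative discriminant. So the flow points strictly inward on both boundaries.

**The lower boundaries.** These need more care, because $z$ starts near zero and may decrease at first.

Consider $0\le u\le10^{-4}$. By (4.7), $\xi'$ stays above $1/12$. Since $|\dot w|\le90$, $w$ stays between $0.09$ and $0.21$. By (4.3), $S_z$ cannot fall below 1 once it has reached 1. Hence (7.1) gives

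$$
E(u)\ge\min\{1,\ E(0)+900u\}.
$$

Integrating (7.2), we obtain

$$
z(u)\,e^{-\int_0^uL}=z(0)+\int_0^uE\,e^{-\int_0^{u'}L}\,du'\ \ge\ \epsilon\xi-e^{0.006}\,\frac{E(0)^2}{1800}.
\tag{8.3}
$$

The last term is $O(\epsilon^2)$, so $z$ stays positive for small $\epsilon>0$. For $\epsilon=0$ we have $E(0)=0$ and $\dot E>0$, so $z$ is positive for $u>0$.

For $u\ge10^{-4}$, Eqs. (4.3) and (6.7) give $S_z\ge1/20$. Also $S_w\ge(s_w/s_z)S_z>0$. Therefore $\dot z>0$ at $z=0$ and $\dot w>0$ at $w=0$, and neither boundary can be reached.

**The ultraviolet limit.** The trajectory thus remains in $\mathcal R$ for all $u$. Appendix C shows that it converges to a fixed point that is independent of the initial data. This point attracts in $(z,w,\xi',\bar b)$, and by (3.1) it also attracts in $\bar a$ and $\kappa$. For $SO(10)$ it has $\kappa=0$ and is the UVFP of Ref. [5]. For $SU(5)$ there is one repulsive direction, $\eta$, so $y_\chi$ is predicted in terms of the other couplings.

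At late times $S_z>28$, so $\dot z>28-60z$. Hence $z>0.4$ beyond some $u_1$ that does not depend on the initial data. Throughout $\mathcal R$, on the other hand,

$$
\tfrac92\bar b\,\xi^2\le\max\{\tfrac92\sigma,\ 9\,(0.169)^2\}<0.3 .
$$

So (5.1) holds for all $u\ge u_1$.

For fixed $\epsilon>0$, Eq. (8.3) and $\dot z\ge-60z$ bound $z$ away from zero on $[0,u_1]$, uniformly in $\bar a$ and $\bar b$. On that interval $\bar b\xi^2$ tends to zero with the initial value of $\bar b$. If that value is small enough, (5.1) therefore holds at every scale above the DT scale.

We have proved the following.

> **Result.** In each of the two models, for every $\xi>0$ there is an $\epsilon_0>0$ with this property. For all $0\le\epsilon\le\epsilon_0$ and all couplings obeying (6.6), the Yukawa couplings can be chosen so that:
>
> (a) For $\epsilon>0$, DT occurs at a locally stable minimum, with mass ratios (5.4). For $\epsilon=0$, the flat-space conditions (7.4) hold.
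>
> (b) The unbroken group is $SU(5)\otimes U(1)$ in the first model and $SU(3)\otimes SU(2)\otimes U(1)$ in the second.
>
> (c) The one-loop flow exists at all higher scales, with $a,b,h,k>0$. The ratios converge to a UVFP satisfying (5.1), so all couplings are AF.

**Removing the exotic fermions.** The $SU(5)$ model as defined still has massless vector-like fermions. To give them mass, add three real Yukawa couplings,

$$
y_1\,d_{abc}\,\phi^a\lambda^b\lambda^c+\text{h.c.},\qquad y_2\,d_{abc}\,\phi^a\bar\psi^b\psi^c,\qquad y_3\sum_{i=1}^5\bar F_i\Phi F_i ,
$$

where the $F_i$ are the Dirac $\mathbf5$'s. The remaining flavor symmetries and parity keep the enlarged set closed under renormalization.

At the fixed point, Eq. (A.1) gives the following eigenvalues for the ratios $y_i/g$:

$$
7\eta_*-30+\delta,\qquad2\eta_*-30+\delta,\qquad2\eta_*-\tfrac{72}5+\delta,\qquad\text{with }\delta=\tfrac12b_g+\tfrac{15}8\bar a_* .
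$$

All three are negative. The fixed point remains hyperbolic, and its only repulsive direction lies in the invariant subspace $y_i=0$. Its stable manifold is therefore a hypersurface transverse to that subspace. Every trajectory above with $\epsilon>0$ has neighbors on this hypersurface with all $y_i\ne0$. The nondegenerate minimum of $W$ survives on them, with an arbitrarily small change in $\epsilon$.

Let $\Phi_i$ denote the eigenvalues of $\Phi\propto\mathrm{diag}(2,2,2,-3,-3)$. None of $\Phi_i$, $\Phi_i+\Phi_j$ or $T_3$ vanishes. Consequently every component of $F_i,\psi,\lambda$ and $\chi$ becomes massive. The massless fermions are exactly three SM families.

## 9. Conclusions and Outlook

Without Yukawa couplings, DT ties the curvature to the unification scale through (6.4). A Dirac adjoint fermion breaks this tie while preserving AF. Since $\xi$ is arbitrary and $\epsilon$ can be taken to zero, the hierarchies $R\ll M_X^2$ and $M_X\ll M_P$ can be arranged independently. With one further Yukawa coupling, the same mechanism breaks $SU(5)$ to the SM group.

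The small curvature is obtained by tuning one parameter. We have shown that this tuning is compatible with ultraviolet completeness, not that it is natural.

Our statements concern the one-loop flow and the leading-logarithm action. At fixed ratios and fixed $\epsilon>0$, the omitted terms are suppressed by $\alpha/(16\pi^2z)$, up to logarithms of the ratios, and $\alpha$ may be chosen freely. To reach $\epsilon=0$ at fixed $\alpha$, the tuning would have to be repeated at each order. We have not computed those corrections.

As in Ref. [5], stability has been established only for constant modes, and the spin-two ghost remains. AF also requires $b>0$. Near flat space, this sign makes the spin-zero mode of the metric tachyonic [8,17], and our construction does not cure that. The arguments of Secs. 6.2 and 7 use only the magnitudes of $\bar b$ and $x$, so the same DT solutions exist for $b<0$. In that case $b$ is not AF, and one would have to appeal to the conformal limit proposed in Ref. [17].

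Finally, neither model contains an electroweak Higgs doublet. Including one while preserving the fixed point is the natural next step.

## Appendix A. The Beta-functions

For Weyl fermions with interaction $\frac12Y^a_{ij}\psi_i\psi_j\phi^a+\text{h.c.}$, Ref. [8] gives

$$
\beta_{Y^a}=\tfrac12\left(Y^{\dagger b}Y^bY^a+Y^aY^{\dagger b}Y^b\right)+2Y^bY^{\dagger a}Y^b+Y^b\,\mathrm{Tr}\,Y^{\dagger b}Y^a-3\alpha\{C_F,Y^a\}+\tfrac{15}8aY^a .
\tag{A.1}
$$

We suppress factors of $16\pi^2$, and $C_F$ is the fermion Casimir. The nongravitational parts of the scalar equations are

$$
\beta_V=\tfrac12\mathrm{tr}(V'')^2+\tfrac32\mathrm{tr}M_V^4-\mathrm{tr}(M_F^\dagger M_F)^2+4\alpha\gamma V,\qquad
\beta_\xi=\xi'\left(\frac{2\,\mathrm{tr}V''}{T_2}+2\alpha\gamma\right).
$$

Here $M_V^2=\alpha(\phi^at^a)^2$, $M_F=Y^a\phi^a$, and $\alpha\gamma\,\delta^{ab}=\mathrm{Tr}\,Y^{\dagger a}Y^b-3C_G\alpha\,\delta^{ab}$. The gravitational terms are those of Refs. [5,8], and depend on the group only through $N_0$.

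**Yukawa couplings.** For (2.2), the trace is $\mathrm{Tr}\,Y^{\dagger a}Y^b=(2C_Gy_\psi^2+2y_\chi^2)\delta^{ab}$. The self-energy and vertex terms in (A.1) are each $C_Gy_\psi^3$ for $y_\psi$. For $y_\chi$ they are $\frac{25}2y_\chi^3$ and $2y_\chi^3$. Thus

$$
\frac{\beta_{y_\psi}}{\alpha y_\psi}=4C_G\kappa+2\eta-6C_G+\tfrac{15}8\bar a,\qquad
\frac{\beta_{y_\chi}}{\alpha y_\chi}=\tfrac{33}2\eta+10\kappa-15+\tfrac{15}8\bar a .
$$

The fermion loop contributes $-2\kappa^2\,\mathrm{tr}M_V^4-2y_\chi^4T_2^2$ to $\beta_V$. This gives the forms of $S_z$ and $S_w$ in (3.2).

**Quartic couplings.** The $SO(10)$ constants are those of Ref. [5]. For $SU(5)$, write $V=\lambda_1T_2^2+\lambda_2T_4$ and take $\Phi$ diagonal. The off-diagonal modes have

$$
V''=4\lambda_1T_2+4\lambda_2\left(\Phi_i^2+\Phi_j^2+\Phi_i\Phi_j\right).
$$

On the diagonal modes, $V''$ is the matrix $(4\lambda_1T_2+12\lambda_2\Phi_i^2)\delta_{ij}+8\lambda_1\Phi_i\Phi_j$, projected onto traceless vectors. The vectors have $M_V^2=\frac\alpha2(\Phi_i-\Phi_j)^2$. Summing over modes,

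$$
\begin{aligned}
\tfrac12\mathrm{tr}(V'')^2&=\left(256\lambda_1^2+\tfrac{752}5\lambda_1\lambda_2+\tfrac{672}{25}\lambda_2^2\right)T_2^2+\left(96\lambda_1\lambda_2+\tfrac{256}5\lambda_2^2\right)T_4,\\
\mathrm{tr}V''&=\left(104\lambda_1+\tfrac{188}5\lambda_2\right)T_2,\\
\tfrac32\mathrm{tr}M_V^4&=\alpha^2\left(\tfrac94T_2^2+\tfrac{15}4T_4\right).
\end{aligned}
$$

Substituting $\lambda_2=k/16$ and $\lambda_1=h/24-7k/480$ yields the table in Sec. 4.

## Appendix B. The Gravitational Couplings

**Bounds in $\mathcal R$.** Equation (3.1) gives $|\dot{\bar a}|\le\bar a$ and $|\dot{\bar b}|\le\bar b$.

Suppose first that $\xi'\ge1/12$. Then $|\xi|\le\xi'$, and the square bracket in $\dot\xi'$ has magnitude at most $0.03+21\sigma$. Hence $|\dot\xi'|\le31\xi'$. Write $J=15X^2+27Y^2$, with $X=\bar a\xi$ and $Y=\bar b\xi\xi'$. Using $x\ge2$,

$$
|X|\le6\sigma,\qquad|\dot X|\le192\sigma,\qquad|Y|\le\sigma,\qquad|\dot Y|\le63\sigma .
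$$

Thus $J\le567\sigma^2$ and $|\dot J|<4\cdot10^4\sigma^2$, which proves (4.7).

If instead $\xi'\le1/12$, then $|\xi|<0.169$ and $J=\xi^2(15\bar a^2+27\bar b\sigma)<0.002$.

**Persistence of (4.5).** Start from (6.6) and assume $\Theta\le-4$.

- The bound on $\bar a$ is immediate.
- At $\bar b=2$, we have $\dot{\bar b}/\bar b\le b_g+5\bar a-\frac56<0$.
- While $\xi'>0$, we have $\xi/\xi'<1$ and $-\xi(2\xi'+1)\le\frac16$. Therefore
$$
\frac{\dot\sigma}\sigma\le b_g+5\bar a+2\Theta+\frac{20\bar a}{3x}+\frac{\bar b}2<-6 .
\tag{B.1}
$$
- At $\xi'=0$, we have $\dot\xi'<0$, so $\xi'$ never returns to positive values. At $\xi'=-1/500$,
$$
\dot\xi'\ge\frac{4-0.51}{500}-0.169\cdot\frac{5}{3\cdot59}>0 .
$$
In this range $\sigma\le8\cdot10^{-6}$.
- The ratio $x$ obeys
$$
\frac{\dot x}x=\bar a\left(b_2+5-\frac{10}{3x}-\frac{5x}{12}\right)-\tfrac32N_0\sigma .
$$
The bracket exceeds 28 for $2\le x\le3$. While $\xi'>0$, Eq. (B.1) gives $\int\frac32N_0\sigma\,du<0.012$, so $x\ge3e^{-0.012}>2.9$. Once $\xi'\le0$, the last term is less than $0.001\,\bar a$ in magnitude for $x\le3$. Then $\dot x>0$ on $2\le x\le3$, and $x\ge2$ persists.

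## Appendix C. Convergence to the Fixed Point

If $\xi'$ remains positive forever, then $\sigma\to0$ by (B.1), while $\bar b\ge2\bar a(0)$. So in every case $|\xi'|\le1/500$ at late times. It follows that $\dot{\bar b}/\bar b\ge b_g-0.42\,\bar b$. The trajectory therefore enters, and stays in, the box

$$
\mathcal B:\qquad0\le z\le Z,\qquad0\le w\le2,\qquad|\xi'|\le\tfrac1{500},\qquad2b_g\le\bar b\le2 .
$$

Let $\mathbf v=(z,w,\xi',\bar b)$. Let $\mathbf f(\mathbf v)$ be its beta-function with $(\bar a,\kappa,\eta)$ replaced by their limits. Along the trajectory, $\dot{\mathbf v}=\mathbf f(\mathbf v)+o(1)$.

The inequalities already established show that $\mathbf f$ points into $\mathcal B$ on every face except $\xi'=1/500$. On that face both $\xi'[\Theta-\frac32\bar b\xi(2\xi'+1)]$ and $10\bar a\xi/3x$ are negative, so it points inward there too. By Brouwer's theorem, $\mathbf f$ has a zero $\mathbf v_*$ in $\mathcal B$.

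Use the norm $\|\delta\mathbf v\|=\max_ip_i|\delta v_i|$, with $p=(1,2,10,1)$. The table gives upper bounds on $\mathcal B$ for the diagonal entry $\partial_if_i$ and the weighted off-diagonal sum $\sum_{j\ne i}(p_i/p_j)|\partial_jf_i|$.

| Row | $SO(10)$ diagonal | $SO(10)$ off-diagonal | $SU(5)$ diagonal | $SU(5)$ off-diagonal |
|---|---|---|---|---|
| $z$ | $-3.2$ | $0.6$ | $-7.3$ | $5.4$ |
| $w$ | $-39$ | $16.1$ | $-38$ | $16.1$ |
| $\xi'$ | $-3.4$ | $0.4$ | $-3.4$ | $0.4$ |
| $\bar b$ | $-0.35$ | $0.11$ | $-0.16$ | $0.06$ |

The diagonal entries follow from the respective bounds

$$
\tfrac23(N_0+8)Z+2q_1-\Omega_0,\qquad4Z+4q_3-\Omega_0,\qquad\Theta+0.54,\qquad5\bar a_*-\tfrac23b_g .
$$

The largest off-diagonal derivatives are

$$
|\partial_wf_z|\le q_1Z+4q_2,\qquad|\partial_zf_w|\le8,\qquad|\partial_zf_{\xi'}|\le\frac{N_0+2}{1500},\qquad|\partial_{\xi'}f_{\bar b}|\le\frac{12N_0}{500}.
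$$

The others add less than $0.06$ to any weighted row.

In every row, the two entries sum to at most $-1/10$. Since $\mathcal B$ is convex, the upper derivative of the distance to $\mathbf v_*$ satisfies

$$
\frac d{du}\|\mathbf v-\mathbf v_*\|\le-\frac1{10}\|\mathbf v-\mathbf v_*\|+o(1).
$$

Hence $\mathbf v\to\mathbf v_*$. The same estimate shows that $\mathbf v_*$ is the only zero of $\mathbf f$ in $\mathcal B$, and that its four eigenvalues have negative real parts.

## References

1. K. S. Stelle, Phys. Rev. D **16** (1977) 953.
2. E. S. Fradkin and A. A. Tseytlin, Nucl. Phys. B **201** (1982) 469; I. G. Avramidi and A. O. Barvinsky, Phys. Lett. B **159** (1985) 269.
3. S. Coleman and E. Weinberg, Phys. Rev. D **7** (1973) 1888.
4. M. B. Einhorn and D. R. T. Jones, JHEP **03** (2015) 047; JHEP **01** (2016) 019.
5. M. B. Einhorn and D. R. T. Jones, *Induced Gravity II: Grand Unification*, JHEP **05** (2016) 185, arXiv:1602.06290.
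6. M. B. Einhorn and D. R. T. Jones, *Renormalizable, asymptotically free gravity without ghosts or tachyons*, arXiv:1710.03795.
7. M. B. Einhorn and D. R. T. Jones, *Grand Unified Theories in Renormalisable, Classically Scale Invariant Gravity*, arXiv:1908.01400.
8. A. Salvio and A. Strumia, *Agravity*, JHEP **06** (2014) 080, arXiv:1403.4226, Eqs. (21), (23), (31), (34) and (44).
9. R. Foot, A. Kobakhidze and R. R. Volkas, *Cosmological constant in scale-invariant theories*, arXiv:1012.4848.
10. K. Kannike et al., *Dynamically Induced Planck Scale and Inflation*, arXiv:1502.01334.
11. I. L. Buchbinder, O. K. Kalashnikov, I. L. Shapiro, V. B. Vologodsky and J. J. Wolfengaut, Phys. Lett. B **216** (1989) 127.
12. R. Liu and N. Afshordi, *Gauss–Bonnet running and the de Sitter saddle of quadratic gravity inflation*, arXiv:2609.24912.
13. D. Buccio, F. Chicconi, L. Parente and O. Zanusso, *The running of Weyl gauged gravity: asymptotic freedom, its obstruction, and a way out*, arXiv:2610.40769.
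14. T. P. Cheng, E. Eichten and L.-F. Li, Phys. Rev. D **9** (1974) 2259.
15. N.-P. Chang, Phys. Rev. D **10** (1974) 2706; N.-P. Chang, A. Das and J. Pérez-Mercader, Phys. Rev. D **22** (1980) 1429; G. F. Giudice, G. Isidori, A. Salvio and A. Strumia, arXiv:1412.2769.
16. L.-F. Li, Phys. Rev. D **9** (1974) 1723.
17. A. Salvio and A. Strumia, *Agravity up to infinite energy*, arXiv:1705.03896.
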